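\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Wba}{W(\underline b;\underline a)}

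\begin{document}

\title[Families of determinantal schemes]{A short proof of the dimension
formula for families of determinantal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Wba\subset\Hilb(\PP^{n+c})$ be the locus of good determinantal schemes
of codimension $c\ge2$ given by $t\times(t+c-1)$ matrices of forms of degrees
$a_j-b_i$. Kleppe and Mir\'o-Roig proved that
$\dim\Wba=\lambda_c+K_3+\dots+K_c$ when certain $\Ext$ groups vanish. We give
a short proof of their theorem, in any characteristic and including the case
$n=0$. It rests on one observation: if $M$ is the cokernel of the matrix, the
multiplication $M\otimes S_{c-2}M\to S_{c-1}M$ maps onto a twist of the
canonical module, and its kernel has small support. For $n\ge1$ no vanishing
hypothesis is needed. For $n\ge2$ the same exact sequence shows that $\Wba$ is
dense in a generically smooth component of the Hilbert scheme.
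\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The maximal minors of a homogeneous $t\times(t+c-1)$ matrix are expected to cut
out a subscheme of codimension $c$ in $\PP^{n+c}$. When they do, the subscheme
is \emph{standard determinantal}. It is \emph{good determinantal} if it is
moreover a complete intersection at its generic points. Fixing the degrees
$a_j-b_i$ of the entries gives loci
$\Wba\subset W_s(\underline b;\underline a)$ of good and of standard
determinantal schemes in the Hilbert scheme. Our subject is the formula
\begin{equation}\label{formula}
\dim\Wba=\lambda_c+K_3+\dots+K_c ,
\end{equation}
whose right hand side, defined in Section 3, counts matrices up to row and
column operations.

The formula goes back to Ellingsrud \cite{El} for $c=2$, and to Kleppe,
Migliore, Mir\'o-Roig, Nagel and Peterson \cite{KMMNP} for $c=3$. Kleppe and
Mir\'o-Roig showed that the right hand side is always an upper bound
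\cite[Theorem 3.5]{KM1}. Their main theorem \cite[Theorem 4.5]{KM1} gives
equality under a vanishing hypothesis, by induction on $c$ through Hilbert flag
schemes. For $n\ge1$ and $a_{i-2}\ge b_i$, that hypothesis was later removed by
Kleppe \cite{K2} and by Faenzi and Fania \cite{FF}. Kleppe compares the
deformations of the coordinate ring $A$ with those of the cokernel $M$ of the
matrix, using a change of rings spectral sequence and vanishing theorems for
$\Ext^i_A(M,M)$. Faenzi and Fania pass to a complete intersection in a
projective bundle and use divisor class groups to show that a general scheme
has finitely many determinantal representations. Both proofs take the count of
matrices from \cite{KM1}, and both control the singular locus by Chang's
filtered Bertini theorem. For $n=0$ the formula can fail
\cite[Example 3.3]{K1}; see \cite{KM2} for further cases in which it holds.

Our proof consists in applying $\Hom_A(-,S_{c-1}M)$ to the presentation of
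$M\otimes S_{c-2}M$ given by the matrix. This produces the differential of the
map from matrices to the Hilbert scheme, and a codimension count then gives its
rank. We use only the Eagon--Northcott family of complexes and standard duality
for Cohen--Macaulay rings. There is no induction on $c$, and no flag scheme,
spectral sequence, class group or Bertini theorem. No result of the papers
above is used in the proofs.

Several ingredients are nevertheless not new. The orbit count and the equality
$\Hom(M,M)=A$ are in \cite{KM1}. The module $E$ of Section 3, and the
expression of its degree zero part through the Hilbert function of $M$, are in
\cite{K2}; see also \cite[\S3]{FF}. Our sequence \eqref{four} takes the place
of Kleppe's five term sequence. The relation between the canonical module and
$S_{c-1}M$ is central to \cite{FF}, where an $\Ext^1$ is also made to vanish by
bounding the support of a kernel, in that case on the projective bundle. The
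transpose of the multiplication map of symmetric powers of a free module
appears in both \cite{K2} and \cite{FF}. Finally, measuring the rigidity of a
module by the torsion in its tensor product with a dual is a familiar device in
work on the Huneke--Wiegand conjecture; see \cite{HIW}.

The paper is organized as follows. Section 2 collects the facts we need about a
general matrix. Section 3 proves the upper bound. In Section 4 we prove
\eqref{formula} for $n\ge1$ (Theorem \ref{main}), treat $n=0$, and obtain the
theorem of Kleppe and Mir\'o-Roig in full (Corollary \ref{KM}). Section 5
records what the same argument says about components of the Hilbert scheme, and
we close with a question.

\medskip
\noindent{\bf Notation:} The field $k$ is algebraically closed, of any
characteristic. We fix $t\ge1$, $c\ge2$ and $n\ge0$, and put $N=n+c$,
$R=k[x_0,\dots,x_N]$ and $\fm=(x_0,\dots,x_N)$. The integers
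$b_1\le\dots\le b_t$ and $a_0\le\dots\le a_{t+c-2}$ satisfy the usual
non-emptiness condition
\begin{equation}\label{num}
a_{i-1}\ge b_i\ \text{ for }1\le i\le t,\quad\text{with at least one strict
inequality.}
\end{equation}
As in \cite{K2}, entries of degree zero may be non-zero. We write $W=\Wba$ and
$$\ell=\sum_ja_j-\sum_ib_i,\qquad s=\ell-N-1 .$$

\section{Preliminaries}

Set
$$F=\bigoplus_{i=1}^tR(-b_i),\qquad G=\bigoplus_{j=0}^{t+c-2}R(-a_j),\qquad
V=\Hom_R(G,F)_0 .$$
(These free modules are the duals of those in \cite{KM1}.) For $\varphi\in V$
let $I$ be its ideal of maximal minors, and let $A=R/I$, $X=\Proj A$ and
$M=\coker\varphi$. Then $M$ is an $A$-module. We denote its symmetric powers by
$S_iM$, with $S_0M=A$. By \eqref{num} all maximal minors have positive degree,
so $I\subset\fm$. The following facts are classical; see \cite[\S A2.6]{Ei} or
\cite[Chapter 2]{BV}.

\begin{proposition}\label{EN}
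The ideal $I$ has height at most $c$. If its height is $c$, then:
\begin{itemize}
\item[(i)] For $0\le i\le c$, the $i$-th complex of the Eagon--Northcott family
is a free resolution of $S_iM$ of length $c$. So $A$ is Cohen--Macaulay of
dimension $n+1$, and these $S_iM$ are maximal Cohen--Macaulay $A$-modules.
\item[(ii)] For $0\le i\le c-1$, the complexes numbered $i$ and $c-1-i$ are
dual up to twist, and $\Ext^c_R(S_iM,R)\cong(S_{c-1-i}M)(\ell)$.
\item[(iii)] The kernel of $\varphi$ is generated by the relations given by
Cramer's rule. In particular $\ker\varphi\subset IG\subset\fm G$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{general}
For general $\varphi\in V$ the ideal $I$ has height $c$, the locus where
$\rank\varphi\le t-2$ is empty or of codimension at least $2c+1$ in $\PP^N$,
and the first $t$ columns of $\varphi$ are linearly independent over $R$.
\end{lemma}

\begin{proof}
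Fix $x\in\PP^N$. As $\varphi$ varies, $\varphi(x)$ runs through a linear space
of matrices in which, by \eqref{num}, the entries $(i,j)$ with $j\ge i-1$ are
unconstrained. This gives the last assertion.

If $\rank\varphi(x)\le t-q$, there are row vectors $y_1,\dots,y_q$ in reduced
echelon form, with pivots $i_1<\dots<i_q$, such that $y_h\varphi(x)=0$ for all
$h$. For given pivots, the $y_h$ depend on $\sum_h(t-i_h)-\binom q2$
parameters. For given $y_h$, consider the equations $(y_h\varphi(x))_j=0$ with
$j\ge i_h-1$. There are $\sum_h(t+c-i_h)$ of them. They are independent, since
the entry $(i_h,j)$ occurs only in the equation indexed by $(h,j)$. Hence the
pairs $(\varphi,x)$ with $\rank\varphi(x)\le t-q$ have codimension at least
$qc+\binom q2$ in $V\times\PP^N$. Now take $q=1,2$ and a general fibre over
$V$.
\end{proof}

Let $U\subset V$ be the open set where $I$ has height $c$. By Proposition
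\ref{EN}(i) the schemes $X$ have constant Hilbert polynomial over $U$. They
therefore define a morphism
$$f:U\longrightarrow\Hilb(\PP^N)$$
with image $W_s(\underline b;\underline a)$. \emph{From now on $\varphi$ is
general.} Let $X^\circ\subset X$ be the open set where $\rank\varphi=t-1$, and
let $Z\subset\Spec A$ be the cone over $X\setminus X^\circ$, always including
the vertex. By Lemma \ref{general},
\begin{equation}\label{codim}
\codim_{\Spec A}Z\ge\min(3,n+1),\qquad\text{and }X^\circ=X\text{ if }n\le c .
\end{equation}
Near a point of $\Spec A\setminus Z$ we can choose bases in which
\begin{equation}\label{local}
\varphi=\begin{pmatrix}1_{t-1}&0&\cdots&0\\0&g_1&\cdots&g_c\end{pmatrix}.
\end{equation}
There $I$ is generated by the regular sequence $g_1,\dots,g_c$, and $M$ is free
of rank one over $A$. In particular $X$ is good determinantal, so $W$ and
$W_s(\underline b;\underline a)$ have the same irreducible closure. On
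$X^\circ$ we have a line bundle $\cL=\tilde M$ and a rank $c$ bundle
$\cK=\ker(\tilde G|_{X^\circ}\to\tilde F|_{X^\circ})$. We recall the usual
description of the normal bundle of a degeneracy locus.

\begin{lemma}\label{normal}
There is an isomorphism $\cN_X|_{X^\circ}\cong\sHom(\cK,\cL)$ under which
$df_\varphi(\psi)|_{X^\circ}$, for $\psi\in V$, is the composite
$\cK\to\tilde G|_{X^\circ}\xrightarrow{\psi}\tilde F|_{X^\circ}\to\cL$.
\end{lemma}

\begin{proof}
Let $\psi$ be a local section of $\sHom(\tilde G,\tilde F)$, and let
$\psi_1,\dots,\psi_c$ be its entries in the positions of $g_1,\dots,g_c$ in
\eqref{local}. For $\epsilon^2=0$, the maximal minors of $\varphi+\epsilon\psi$
generate the ideal $(g_1+\epsilon\psi_1,\dots,g_c+\epsilon\psi_c)$. So $\psi$
defines the normal field $g_h\mapsto\psi_h|_X$. The composite $\cK\to\cL$ has
matrix $(\psi_1,\dots,\psi_c)|_X$. Thus the two maps from
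$\sHom(\tilde G,\tilde F)$ to $\cN_X$ and to $\sHom(\cK,\cL)$, which do not
depend on the bases, are surjective along $X^\circ$ and have the same kernel.
\end{proof}

Put $L=S_{c-2}M$ and $\omega=S_{c-1}M$. By Proposition \ref{EN}(ii),
$\omega(s)$ is the canonical module of $A$. Hence $\Hom_A(\omega,\omega)=A$,
and $\Ext^i_A(-,\omega)$ vanishes on maximal Cohen--Macaulay modules for $i>0$
\cite[\S\S3.3, 3.6]{BH}. Multiplication gives an exact sequence
\begin{equation}\label{T}
0\longrightarrow T\longrightarrow M\otimes_AL\longrightarrow\omega
\longrightarrow0 ,
\end{equation}
and $T$ is supported on $Z$ by \eqref{local}. We set $\tau=\dim_kT_s$.

\begin{lemma}\label{key}
\begin{itemize}
\item[(i)] Multiplication induces an isomorphism $M\cong\Hom_A(L,\omega)$.
\item[(ii)] $\Hom_A(M,M)\cong A$.
\item[(iii)] $\Ext^i_A(M\otimes L,\omega)=0$ for $1\le i\le\min(2,n)$.
\item[(iv)] If $n\le1$, then $\dim_k\Ext^{n+1}_A(M\otimes L,\omega)_0=\tau$.
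\end{itemize}
\end{lemma}

\begin{proof}
The map in (i) is an isomorphism off $Z$. It is therefore injective, because
$M$ is maximal Cohen--Macaulay. Its source and target have the same Hilbert
function, since $\Hom_A(L,\omega)\cong\Ext^c_R(L,R)(-\ell)\cong M$. So it is
bijective.

As $\omega$ is maximal Cohen--Macaulay, $\Ext^i_A(T,\omega)=0$ for
$i<\codim Z$, hence for $0\le i\le\min(2,n)$ by \eqref{codim}. Applying
$\Hom_A(-,\omega)$ to \eqref{T} and using (i), we get
$$\Hom_A(M,M)\cong\Hom_A(M\otimes L,\omega)\cong\Hom_A(\omega,\omega)=A$$
and $\Ext^i_A(M\otimes L,\omega)\cong\Ext^i_A(T,\omega)$ for $i\ge1$. This
proves (ii) and (iii). If $n\le1$, then $T$ has finite length, and
$\Ext^{n+1}_A(T,\omega)_0$ is dual to $T_s$ by local duality.
\end{proof}

\section{The upper bound}

In this section we count matrices modulo row and column operations. Write
$\hom(P,Q)=\dim_k\Hom_R(P,Q)_0$. For $2\le i\le c$ let $\varphi_i:G_i\to F$ be
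given by the first $t+i-1$ columns of $\varphi$. The terms of \eqref{formula}
are
\begin{align*}
\lambda_c&=\hom(G,F)+\hom(F,G)-\hom(G,G)-\hom(F,F)+1,\\
K_i&=\hom(\coker\varphi_{i-1}^*,R(a_{t+i-2}))
=\dim_k(\ker\varphi_{i-1})_{a_{t+i-2}}\qquad(3\le i\le c).
\end{align*}
Here $\hom(G,F)=\sum_{i,j}\binom{a_j-b_i+N}{N}$, and similarly for the other
terms of $\lambda_c$. The resolution of $\coker\varphi_{i-1}$ in Proposition
\ref{EN}(i) expresses $K_i$ as an alternating sum of binomial coefficients,
which is the form used in \cite[Theorem 3.5]{KM1}. We put
$$e=\lambda_c+K_3+\dots+K_c ,$$
and we define $E$ by the exact sequence induced by $\varphi$,
\begin{equation}\label{E}
0\to\Hom_R(M,M)\to\Hom_R(F,M)\to\Hom_R(G,M)\to E\to0 .
\end{equation}

\begin{lemma}\label{count}
We have $\dim_kE_0=e$.
\end{lemma}

\begin{proof}
Let $\kappa(d)=\dim(\ker\varphi)_d$, so that
$\dim M_d=\dim F_d-\dim G_d+\kappa(d)$, where the subscripts denote degrees. By
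\eqref{E} and Lemma \ref{key}(ii),
$$\dim E_0=\sum_j\dim M_{a_j}-\sum_i\dim M_{b_i}+1
=\lambda_c+\sum_j\kappa(a_j)-\sum_i\kappa(b_i).$$
Since $\ker\varphi\subset\fm G$, a relation of degree at most $a_j$ involves
only the columns $0,\dots,j-1$. Hence $\kappa(a_{t+i-2})=K_i$ for
$3\le i\le c$. As the first $t$ columns are independent, we also get
$\kappa(d)=0$ for $d\le a_t$. This disposes of the remaining terms, because
$b_i\le a_t$ for all $i$.
\end{proof}

\begin{proposition}\label{upper}
We have $\dim W\le e$.
\end{proposition}

\begin{proof}
The linear map
$$\mu:\End(F)_0\oplus\End(G)_0\to V,\qquad
(\alpha,\beta)\mapsto\alpha\varphi-\varphi\beta,$$
has cokernel $E_0$. The stabilizer of $\varphi$ in $\Aut(F)\times\Aut(G)$ is a
non-empty open subset of $\ker\mu$. So the orbit of $\varphi$ has dimension
$\rank\mu=\dim V-e$. This orbit lies in a fibre of $f$, and $\varphi$ is
general.
\end{proof}

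\section{The dimension formula}

We now bound $\dim W$ from below by the rank of $df_\varphi$. Define $C$ by the
exact sequence
$$0\to C\to G\otimes L\xrightarrow{\varphi\otimes1}F\otimes L\to M\otimes L
\to0 .$$

\begin{proposition}\label{seq}
There is an exact sequence of graded modules
\begin{equation}\label{four}
0\to\Ext^1_A(M\otimes L,\omega)\to E\to\Hom_A(C,\omega)\to
\Ext^2_A(M\otimes L,\omega)\to0 .
\end{equation}
Restriction gives a map $\Hom_A(C,\omega)_0\to H^0(X^\circ,\cN_X)$ which is
injective, and bijective if $n\ge1$. The composite
$$V\twoheadrightarrow E_0\to\Hom_A(C,\omega)_0\to H^0(X^\circ,\cN_X)$$
sends $\psi$ to $df_\varphi(\psi)|_{X^\circ}$.
\end{proposition}

\begin{proof}
Let $B$ be the image of $\varphi\otimes1$, and apply $\Hom_A(-,\omega)$. By
Lemma \ref{key}(i), and since $L$ is maximal Cohen--Macaulay, we obtain exact
sequences
\begin{gather*}
\Hom_R(F,M)\to\Hom_A(B,\omega)\to\Ext^1_A(M\otimes L,\omega)\to0,\\
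0\to\Hom_A(B,\omega)\to\Hom_R(G,M)\to\Hom_A(C,\omega)\to\Ext^1_A(B,\omega)\to0,
\end{gather*}
and $\Ext^1_A(B,\omega)\cong\Ext^2_A(M\otimes L,\omega)$. Dividing the first
two modules of the second sequence by the image of $\Hom_R(F,M)$ gives
\eqref{four}.

On $X^\circ$ we have $\tilde C=\cK\otimes\cL^{c-2}$ and
$\tilde\omega=\cL^{c-1}$, so $\sHom(\tilde C,\tilde\omega)=\sHom(\cK,\cL)$.
Lemma \ref{normal} identifies this sheaf with $\cN_X|_{X^\circ}$, and the image
of $\psi$ with $df_\varphi(\psi)|_{X^\circ}$. Finally, by \eqref{codim}, the
module $\omega$ has depth at least $\min(2,n+1)$ along $Z$, and hence so does
$\Hom_A(C,\omega)$. This gives the assertions on the restriction map.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{num}. If $n\ge1$, then
$$\dim\Wba=\lambda_c+K_3+\dots+K_c .$$
If $n=0$, then $e-\tau\le\dim\Wba\le e$.
\end{theorem}

\begin{proof}
The kernel of $df_\varphi$ is the tangent space to a fibre of $f$, so its
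dimension is at least $\dim V-\dim W$. With Propositions \ref{upper} and
\ref{seq} this gives
$$e\ \ge\ \dim W\ \ge\ \rank df_\varphi\ \ge\
e-\dim\Ext^1_A(M\otimes L,\omega)_0 .$$
By Lemma \ref{key}, this $\Ext$ group is zero if $n\ge1$ and has dimension
$\tau$ if $n=0$.
\end{proof}

For $n=0$ it remains to see that the hypothesis of \cite{KM1} forces $\tau=0$.
The same argument works for $n=1$, and we include that case for use in Section
5. Let $I_{D_i}$ be the ideal of maximal minors of $\varphi_i$, and put
$$D_i=R/I_{D_i},\qquad I_i=I_{D_{i+1}}/I_{D_i},\qquad
I_i^*=\Hom_{D_i}(I_i,D_i).$$
Each $\varphi_i$ is a general matrix whose degrees satisfy \eqref{num}, so
Section 2 applies to it.

\begin{lemma}\label{surface}
We have $\tau=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $n=0$, $c\ge4$, and
$\Ext^1_{D_{c-2}}(I_{D_{c-2}}\otimes I_{c-2}^*,I_{c-2})_\nu=0$ for
$\nu=a_{t+c-3}-a_{t+c-2}$;
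\item[(b)] $n=1$, $c\ge3$, and
$\Ext^1_{D_{c-1}}(I_{D_{c-1}}/I_{D_{c-1}}^2,I_{c-1})_\nu=0$ for $\nu=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=2-n$ and $d=c-r\ge2$. Then $Y=\Proj D_d$ is a Cohen--Macaulay surface,
and $Y^\circ=Y$ by \eqref{codim}. In this proof $\cK$ and $\cL$ denote the
bundles on $Y$ attached to $\varphi_d$. Put
$\ell'=\sum_{j\le t+d-2}a_j-\sum_ib_i$. Then
$$\cN_Y\cong\cK^\vee\otimes\cL,\qquad\omega_Y\cong\cL^{d-1}(\ell'-N-1),\qquad
\tilde I_d\cong\cL^{-1}(-a_{t+d-1}).$$
The last isomorphism holds because, by \eqref{local}, the curve
$\Proj D_{d+1}$ is the zero scheme of the section of $\cL(a_{t+d-1})$ given by
the next column.

In both cases the hypothesis has the form $\Ext^1_{D_d}(P,I_d)_\nu=0$ with
$\tilde P$ locally free. Since $D_d$ and $D_{d+1}$ have depths $3$ and $2$, the
ideal $I_d$ has depth $3$. Thus $H^0_*(\tilde I_d)=I_d$ and
$H^1_*(\tilde I_d)=0$. Given an extension of $\tilde P$ by $\tilde I_d(\nu)$,
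apply $H^0_*$ and pull back to $P$. The result is an extension of $P$ by
$I_d(\nu)$, which splits; so the given extension splits too. This says that
$H^1(Y,\tilde P^\vee\otimes\tilde I_d(\nu))=0$, which in both cases reads
$$H^1(Y,\cN_Y\otimes\cL^{-r}(\ell'-\ell))=0 .$$
By Serre duality, $H^1(Y,\cK\otimes\cL^{c-2}(s))=0$.

Let $M'=\coker\varphi_d$ and $L'=S_{c-2}M'$. As $c-2\le d$, Proposition
\ref{EN}(i) gives $L'=H^0_*(\cL^{c-2})$. Tensor the exact sequence
$0\to\cK\to\tilde G_d|_Y\to\tilde F|_Y\to\cL\to0$ with $\cL^{c-2}(s)$ and take
sections. By the vanishing just proved,
$$(G_d\otimes L')_s\to(F\otimes L')_s\to H^0(Y,\cL^{c-1}(s))$$
is exact. Hence $T'=\ker(M'\otimes L'\to S_{c-1}M')$ vanishes in degree $s$.

By the definition of symmetric powers, $T$ is generated by the elements
$u\otimes vw-v\otimes uw$ with $u,v\in M$ and $w\in S_{c-3}M$. These lift to
$T'$ along the surjection $M'\to M$. So $T'\to T$ is onto, and $T_s=0$.
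\end{proof}

We can now deduce the main theorem of \cite{KM1}.

\begin{corollary}[{\cite[Theorem 4.5]{KM1}}]\label{KM}
Let $c\ge3$ and $n\ge0$, with $n\ge1$ if $c=3$. Suppose that $\Wba$ is
non-empty, that $a_{i-\min(2,t)}\ge b_i$ for $\min(2,t)\le i\le t$, and that a
general matrix satisfies
$$\Ext^1_{D_{i-1}}(I_{D_{i-1}}\otimes I_{i-1}^*,I_{i-1})_\nu=0\qquad
(\nu\le0,\ 3\le i\le c-1).$$
Then $\dim\Wba=\lambda_c+K_3+\dots+K_c$.
\end{corollary}

\begin{proof}
We first check \eqref{num}. Clearly $a_{i-1}\ge b_i$ for all $i$. If all these
were equalities, then $a_0=\dots=a_{t-1}=b_1=\dots=b_t$, and the first $t$
columns of every matrix would be constant. Either they are independent, or one
of them can be cleared by column operations. In neither case does $I$ have
height $c$, so $W$ would be empty.

For $n\ge1$ the result is now Theorem \ref{main}. For $n=0$, take $i=c-1$ and
$\nu=a_{t+c-3}-a_{t+c-2}\le0$ in the hypothesis. Lemma \ref{surface}(a) gives
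$\tau=0$, and Theorem \ref{main} applies again.
\end{proof}

Theorem \ref{main} also contains the formulas for $c=3,4,5$ and $n\ge1$ in
\cite[Corollaries 4.7, 4.10 and 4.14]{KM1}. For $n=0$ its lower bound can be
attained with $\tau>0$.

\begin{example}\label{points}
Take linear $2\times(c+1)$ matrices on $\PP^c$, as in \cite[Example 3.3]{K1}.
Then $e=(c+1)^2-3$ and $s=0$. The space $T_0$ is the kernel of
$k^2\otimes S_{c-2}k^2\to S_{c-1}k^2$, so $\tau=c-2$. The scheme $X$ consists
of $c+1$ points, and $\dim W=c(c+1)=e-\tau$.
\end{example}

\section{Components of the Hilbert scheme}

So far we have used only the left half of \eqref{four}. The right half recovers
\cite[Theorem 5.1(ii)]{KM1}, as well as the statement for $n\ge2$ proved in
\cite{K2} and \cite{FF} under stronger conditions on the degrees.

\begin{theorem}\label{component}
Assume \eqref{num}. Suppose that $n\ge2$, or that $n=1$ and $\tau=0$. (The
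latter holds in case {\rm(b)} of Lemma \ref{surface}.) Then the closure of
$\Wba$ is an irreducible component of $\Hilb(\PP^N)$ of dimension $e$, and the
Hilbert scheme is smooth at its general point.
\end{theorem}

\begin{proof}
By Lemma \ref{key}, both $\Ext$ modules in \eqref{four} vanish in degree zero.
So $h^0(X^\circ,\cN_X)=e$ by Proposition \ref{seq}. Since $X$ is
Cohen--Macaulay and $X^\circ$ is dense, a section of $\cN_X$ is determined by
its restriction to $X^\circ$. Therefore
$$e=\dim W\le\dim_{[X]}\Hilb(\PP^N)\le h^0(X,\cN_X)\le e .\qedhere$$
\end{proof}

\begin{example}
For $n=1$ we have $X^\circ=X$, and \eqref{four} gives $h^0(\cN_X)=e+\tau$. For
linear $3\times6$ matrices on $\PP^5$ we find $e=64$ and $\tau=18-10=8$. For
linear $3\times7$ matrices on $\PP^6$ we find $e=90$ and $\tau=30-15=15$. The
sums $72$ and $105$ are exactly the lower bounds for the dimension of the
Hilbert scheme that are used in \cite[\S5]{KM1} to show that these two loci are
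not dense in components.
\end{example}

\section{A question}

Kleppe and Mir\'o-Roig conjectured \cite[Conjecture 4.1]{KM2} that, under a
positivity condition on the degrees, Example \ref{points} is the only exception
to \eqref{formula}. We do not settle the case $n=0$ of that conjecture. By
Theorem \ref{main}, it would follow from a positive answer to the following.

\begin{question}
Let $n=0$ and $a_{i-1}>b_i$ for all $i$. If the matrix is not a linear matrix
with two rows, is $M\otimes S_{c-2}M\to S_{c-1}M$ injective in degree
$\ell-c-1$ for general $\varphi$?
\end{question}

\end{document}
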